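# Every Aharonov–Bohm Hamiltonian is a non-relativistic limit: sharp rates and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallone, Michelangeli and Noja obtained a one-parameter family of Schrödinger–Aharonov–Bohm Hamiltonians as non-relativistic limits of Dirac operators. They asked about the rest of the four-parameter family. We extend their theorem to any finite number of solenoids, all self-adjoint extensions and background fields, with a two-sided error estimate. We then answer their question. For flux $2\pi\nu$, none of the remaining Hamiltonians can be reached unless the solenoid has an inner structure of size $\varepsilon\gg c^{-1/(1-\nu)}$. Under exactly this condition, all of them are reached by splitting the solenoid in two. With local boundary conditions three solenoids suffice, three are generically necessary, and the sharp condition is $\varepsilon\gg c^{-1/\max(\nu,1-\nu)}$.

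## 1. Previous results and what is new

Consider one Aharonov–Bohm solenoid with flux $2\pi\nu$, where $\nu=\alpha+\frac12\in(0,1)$. The Dirac operator has a one-parameter family $H^{(\gamma)}$ of self-adjoint realisations. The Schrödinger operator has a four-parameter family [AT, DS].

The main theorem of [GMN] states that if $2mc\gamma(c)/(1+2\alpha)\to\theta\in\mathbb R\cup\{\infty\}$, then
$$(H^{(\gamma(c))}-mc^2-z)^{-1}\to(S^{(\theta)}-z)^{-1}\oplus0\quad\text{in norm as }c\to\infty .$$
Here $S^{(\theta)}$ is the one-parameter family of "$s$-wave" extensions. No rate is given, and the relativistic approximability of the other extensions is left open. To my knowledge this is the best previous result on the problem.

The following related results are known.

- For supersymmetric Dirac operators, the resolvent is holomorphic in $1/c$ [GGT; Th, Ch. 6]. For one solenoid this covers only $\gamma\in\{0,\infty\}$.
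- Non-relativistic limits of one-dimensional point interactions are treated in [BD, CMP].
- For several solenoids, [Pe] constructs the local Dirac extensions and [CF] classifies the Schrödinger extensions.
- The shrinking Pauli flux tubes of [BP] yield only two one-parameter families of Schrödinger extensions. Dirac flux tubes at fixed $c$ are studied in [Ta].
- Eigenvalues of Friedrichs realisations with coalescing solenoids are studied in [FNS] and the works cited there.

This paper proves three results.

- **Theorem A** extends the theorem of [GMN] to $N$ solenoids with arbitrary boundary conditions and background fields. It gives the exact order of the error and shows that the scaling condition is also necessary.
- **Theorem B** is an obstruction to reaching the other extensions. It holds for every self-adjoint model of the interior of the solenoid.
- **Theorem C** shows that this obstruction is sharp. It obtains the whole four-parameter family and determines how many solenoids are needed.

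Several ideas come from elsewhere. The factorisation (2.1) is that of Aharonov and Casher, and the conjugation by $\operatorname{diag}(1,1/c)$ is taken from [GGT]. Theorem B is in the spirit of Wigner-type causality bounds [HL]. The three-solenoid construction is analogous to the approximation of a $\delta'$-interaction by three $\delta$-interactions [CS, ENZ].

## 2. Setting and results

### 2.1 The operators

Write $w=re^{i\vartheta}\in\mathbb C=\mathbb R^2$, and let $\partial,\bar\partial$ be the Wirtinger derivatives. Inner products are antilinear in the first argument.

Fix distinct points $w_1,\dots,w_N$, fluxes $\nu_j\in(0,1)$, and real functions $h\in C^\infty(\mathbb C)$ and $V\in L^\infty(\mathbb C)$. On $\Omega=\mathbb C\setminus\{w_1,\dots,w_N\}$ put
$$\rho=e^h\prod_j|w-w_j|^{\nu_j},\qquad Du=2\rho^{-1}\bar\partial(\rho u),\qquad D^\dagger v=-2\rho\,\partial(\rho^{-1}v).\tag{2.1}$$
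The potential $A=\nabla^\perp\log\rho$ has magnetic field $\Delta h+2\pi\sum\nu_j\delta_{w_j}$. With $\Pi=-i\nabla-A$ we have $D=i(\Pi_1+i\Pi_2)$ and $D^\dagger D=\Pi^2-\Delta h$ on $\Omega$.

We use units with $2m=1$. The general case follows by replacing $c$ with $2mc$ and rescaling energies. Up to a constant phase in the lower component, the Dirac expression minus the rest energy is
$$\mathcal H_c=\begin{pmatrix}V&cD^\dagger\\ cD&V-c^2\end{pmatrix}.$$
For one solenoid and $h=V=0$, the signs are chosen so that the radial operators are those of [GMN], with the rest energy subtracted.

Let $\mathcal D_+=\{u\in L^2:Du\in L^2\}$ and $\mathcal D_-=\{v\in L^2:D^\dagger v\in L^2\}$. Derivatives are taken in distributions on $\Omega$, and both spaces carry graph norms. Let $\mathcal D^0_\pm$ be the closures of $C_c^\infty(\Omega)$. Take real cut-offs $\chi_j\in C_c^\infty(\mathbb C)$ with disjoint supports and $\chi_j=1$ near $w_j$. Set
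$$s_j=\frac{\chi_j}{\rho},\qquad t_j=\frac{\chi_j\rho}{2\pi\,\overline{(w-w_j)}}.$$

**Lemma 1.** We have $\mathcal D_+=\mathcal D_+^0\dotplus\operatorname{span}\{s_j\}$ and $\mathcal D_-=\mathcal D_-^0\dotplus\operatorname{span}\{t_j\}$. The corresponding coefficient maps $\Gamma_0:\mathcal D_+\to\mathbb C^N$ and $\Gamma_1:\mathcal D_-\to\mathbb C^N$ are bounded and onto, and
$$\langle u,D^\dagger v\rangle-\langle Du,v\rangle=\langle\Gamma_0u,\Gamma_1v\rangle.\tag{2.2}$$
In distributions on all of $\mathbb C$,
$$2\bar\partial(\rho u)=\rho Du,\qquad -2\partial(\rho^{-1}v)=\rho^{-1}D^\dagger v-\sum_j(\Gamma_1v)_j\delta_{w_j}.\tag{2.3}$$
If $u\in\mathcal D_+\cap C^\infty(\Omega)$ and $\rho u$ is continuous on $\mathbb C$, then $(\Gamma_0u)_j=(\rho u)(w_j)$. Moreover,
$$(\Gamma_0,\Gamma_1D)s_j=(e_j,0),\qquad(\Gamma_0,\Gamma_1D)(\chi_j\rho)=(0,4\pi\nu_je_j).\tag{2.4}$$
Finally, for each $\delta>0$ we have $|\Gamma_0u|\le\delta\|Du\|+C_\delta\|u\|$.

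*Proof.* Let $\beta(u,v)$ be the left side of (2.2). It vanishes if $u\in\mathcal D_+^0$ or $v\in\mathcal D_-^0$. If $u\in\mathcal D_+$ is smooth on $\Omega$ and $\rho u$ is continuous, Stokes' theorem gives
$$\beta(u,t_j)=-2\int_\Omega\partial(\bar ut_j)=\overline{(\rho u)(w_j)}.$$
Thus $\beta(s_j,t_k)=\delta_{jk}$. So the $s_j$ are independent modulo $\mathcal D_+^0$, and the $t_j$ are independent modulo $\mathcal D_-^0$.

For one solenoid and $h=0$, the minimal Dirac operator has deficiency indices $(1,1)$ [Ta, Pe, GMN]. This means $\dim\mathcal D_+/\mathcal D_+^0+\dim\mathcal D_-/\mathcal D_-^0=2$, which proves the decompositions in that case.

In general, near $w_j$ the expressions $D,D^\dagger$ are conjugate to the one-solenoid expressions by the smooth positive functions $(\rho/|w-w_j|^{\nu_j})^{\pm1}$. An element of $\mathcal D_\pm$ that vanishes near all the $w_j$ lies in $\mathcal D_\pm^0$, by truncation at infinity and mollification. A partition of unity gives the decompositions, and hence (2.2).

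The identities (2.3) hold on $C_c^\infty(\Omega)$. They also hold for $s_j$ and $t_j$, since $\partial(1/\bar w)=\pi\delta_0$. They extend by continuity because $\rho^{\pm1}\in L^2_{\rm loc}$.

For (2.4), note that $Ds_j$ vanishes near the solenoids, and that $\rho^{-1}D\rho-2\nu_j/\overline{(w-w_j)}$ is smooth near $w_j$. The last estimate follows from (2.2) with $v=t_j$, because shrinking the support of $\chi_j$ makes $\|t_j\|$ arbitrarily small. ∎

By (2.2), the map $(u,v)\mapsto(\Gamma_0u,c\Gamma_1v)$ is a boundary triple. The self-adjoint extensions of $\mathcal H_c|_{C_c^\infty(\Omega)}$ therefore correspond to the Lagrangian subspaces
$$\Lambda_U=\{(\xi,\zeta)\in\mathbb C^{N}\oplus\mathbb C^N:\zeta-i\xi=U(\zeta+i\xi)\},\qquad U\in\mathrm U(N).$$
Define
$$\begin{aligned}H_{c,U}&=\mathcal H_c&&\text{on }\{(u,v)\in\mathcal D_+\oplus\mathcal D_-:(\Gamma_0u,c\Gamma_1v)\in\Lambda_U\},\\ S_U&=D^\dagger D+V&&\text{on }\{u\in\mathcal D_+:Du\in\mathcal D_-,\ (\Gamma_0u,\Gamma_1Du)\in\Lambda_U\}.\end{aligned}$$
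A boundary condition is *local* if $U$ is diagonal, so that it does not couple different solenoids.

We write $H_n\to S$ if $\|(H_n-z)^{-1}-(S-z)^{-1}\oplus0\|\to0$ for some $z\notin\operatorname{spec}S$. The same then holds for every such $z$, by the resolvent identity $R(z')=R(z)\bigl(1-(z'-z)R(z)\bigr)^{-1}$.

### 2.2 Fixed solenoids

**Theorem A.** Each $S_U$ is self-adjoint. For $z\in\mathbb C\setminus\mathbb R$ there are $C,c_0>0$ such that, for all $c\ge c_0$ and all $U,U'\in\mathrm U(N)$,
$$C^{-1}\Bigl(\frac1c+\|U'-U\|\Bigr)\le\bigl\|(H_{c,U'}-z)^{-1}-(S_U-z)^{-1}\oplus0\bigr\|\le C\Bigl(\frac1c+\|U'-U\|\Bigr).$$
The upper-left block of the difference has norm at most $C(c^{-2}+\|U'-U\|)$.

Since $\mathrm U(N)$ is compact, it follows that the resolvents of $H_{c,U(c)}$ converge in norm **if and only if** $U(c)$ converges. The possible limits are exactly the operators $S_U$.

For $N=1$ and $h=V=0$, the boundary conditions of [GMN] are $\zeta=2\pi c\gamma\,\xi$ for $H^{(\gamma)}$ and $\zeta=4\pi\nu\theta\,\xi$ for $S^{(\theta)}$. So $U(c)\to U$ is exactly their scaling condition, and their theorem is a special case.

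### 2.3 The full four-parameter family

In Theorems B and C we take $h=V=0$ and fix $\nu\in(0,1)$. Let $\dot S=\Pi^2$ on $C_c^\infty(\mathbb C\setminus\{0\})$, with $\rho=|w|^\nu$.

We use the following standard facts [AT; DS; GMN, §3]. For $u\in\operatorname{dom}\dot S^*$, the Fourier coefficients of $1$ and $e^{i\vartheta}$ behave as $r\to0$ like
$$a_0r^{-\nu}+a_1r^\nu+o(r)\qquad\text{and}\qquad b_0r^{\nu-1}+b_1r^{1-\nu}+o(r).$$
The four coefficients are continuous in the graph norm, and
$$\begin{aligned}\langle\dot S^*\phi,u\rangle-\langle\phi,\dot S^*u\rangle={}&4\pi\nu\bigl(\overline{a_1(\phi)}a_0(u)-\overline{a_0(\phi)}a_1(u)\bigr)\\&+4\pi(1-\nu)\bigl(\overline{b_1(\phi)}b_0(u)-\overline{b_0(\phi)}b_1(u)\bigr).\end{aligned}\tag{2.5}$$
The self-adjoint extensions $S$ of $\dot S$ correspond to the Lagrangian planes of this form, and all of them are bounded below. The space $\ker(\dot S^*+1)$ is spanned by $K_\nu(r)$ and $K_{1-\nu}(r)e^{i\vartheta}$.

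Call $S$ an *$s$-wave extension* if $b_0=0$ on $\operatorname{dom}S$. By (2.5), these are exactly the operators $S^{(\theta)}$ of [GMN], defined by $b_0=0$ and $a_1=\theta a_0$.

Call $S$ *generic* if $(a_0,b_0):\operatorname{dom}S\to\mathbb C^2$ is onto. The generic extensions form an open dense subset of the four-parameter family.

**Theorem B.** Let $c_n\to\infty$ and $0\le r_n\to0$. Let $H_n$ be any self-adjoint operator in $L^2(\mathbb C;\mathbb C^2)$ that extends the one-solenoid expression $\mathcal H_{c_n}$ on $C_c^\infty(\{|w|>r_n\};\mathbb C^2)$. Suppose the upper-left block of $(H_n-i)^{-1}$ converges weakly to $(S-i)^{-1}$, where $S$ is a self-adjoint extension of $\dot S$ that is not $s$-wave. Then
$$c_nr_n^{1-\nu}\to\infty.$$

A *cluster* consists of distinct points $x_1,\dots,x_N$ and fluxes $\nu_j>0$ with $\sum\nu_j=\nu$. Fix sequences $c_n\to\infty$ and $0<\varepsilon_n\to0$, and place the solenoids at $w_j=\varepsilon_nx_j$. We say that the cluster *attains* $S$ if $H_{c_n,U_n}\to S$ for some $U_n\in\mathrm U(N)$. It *attains $S$ locally* if the $U_n$ can be chosen diagonal.

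**Theorem C.** Let $S$ be any self-adjoint extension of $\dot S$.

**(a)** If $S$ is $s$-wave, every cluster attains it. Otherwise, a cluster attains $S$ if and only if
$$N\ge2\quad\text{and}\quad c_n\varepsilon_n^{1-\nu}\to\infty.$$

**(b)** Suppose $c_n\varepsilon_n^{\max(\nu,1-\nu)}\to\infty$. Let $\nu_0,\nu_1>0$ satisfy $\nu_0+2\nu_1=\nu$. There is an angle $\varphi$, depending only on $S$, such that the cluster $0,e^{i\varphi},-e^{i\varphi}$ with fluxes $\nu_0,\nu_1,\nu_1$ attains $S$ locally.

**(c)** If $S$ is generic and a cluster attains it locally, then
$$N\ge3\quad\text{and}\quad c_n\varepsilon_n^{\max(\nu,1-\nu)}\to\infty.$$

## 3. Proof of Theorem A

**Step 1: a problem independent of $c$.** Write $\Lambda_U=\{(\xi,\Theta\xi+\zeta):\xi\in\mathcal G,\ \zeta\perp\mathcal G\}$, where $\Theta$ is Hermitian on a subspace $\mathcal G\subset\mathbb C^N$. On $\Gamma_0^{-1}\mathcal G$ consider the form
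$$\mathfrak q(\phi,u)=\langle D\phi,Du\rangle+\langle\phi,Vu\rangle+\langle\Gamma_0\phi,\Theta\Gamma_0u\rangle.$$
By the last estimate in Lemma 1, it is closed and bounded below, and its form norm is equivalent to the norm of $\mathcal D_+$.

Put $L=\begin{pmatrix}V-z&D^\dagger\\D&-1\end{pmatrix}$. By (2.2), the problem
$$L(u,v)=(f,g),\qquad(\Gamma_0u,\Gamma_1v)\in\Lambda_U\tag{3.1}$$
is equivalent to $u\in\Gamma_0^{-1}\mathcal G$, $v=Du-g$, and
$$\mathfrak q(\phi,u)-z\langle\phi,u\rangle=\langle\phi,f\rangle+\langle D\phi,g\rangle\qquad\text{for all }\phi\in\Gamma_0^{-1}\mathcal G.$$
Taking $g=0$ shows that $S_U$ is the self-adjoint operator associated with $\mathfrak q$. Since $S_U-z$ is an isomorphism from the form domain onto its dual, (3.1) has a unique solution $W_U(f,g)$ for all $f,g\in L^2$. In particular,
$$W_U(f,0)=\bigl((S_U-z)^{-1}f,\ D(S_U-z)^{-1}f\bigr).$$

**Step 2: dependence on $U$.** Let $\beta_\pm(u,v)=\Gamma_1v\pm i\Gamma_0u$. By Step 1 and the surjectivity of the boundary maps,
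$$\psi\mapsto(L\psi,\ \beta_-\psi-U\beta_+\psi)$$
is a bounded bijection $\mathcal D_+\oplus\mathcal D_-\to L^2(\mathbb C;\mathbb C^2)\oplus\mathbb C^N$. Its inverse has the form $(F,\zeta)\mapsto W_UF+E_U\zeta$ and is norm-continuous in $U$. Comparing boundary conditions gives
$$W_{U'}-W_U=E_{U'}(U'-U)\beta_+W_U.$$
With $P(u,v)=u$, it follows that
$$(S_{U'}-z)^{-1}-(S_U-z)^{-1}=(PE_{U'})\,(U'-U)\,(\beta_+W_UP^*).$$

The map $PE_{U'}$ is injective, because $v=Du$ on $\ker L$. The map $\beta_+W_UP^*$ is onto $\mathbb C^N$. Indeed, by (2.4) the boundary values of $\operatorname{dom}S_U$ fill $\Lambda_U$, and $(\xi,\zeta)\mapsto\zeta+i\xi$ maps $\Lambda_U$ onto $\mathbb C^N$. Continuity and compactness of $\mathrm U(N)$ now give, with uniform constants,
$$\|(S_{U'}-z)^{-1}-(S_U-z)^{-1}\|\asymp\|U'-U\|.\tag{3.2}$$

**Step 3: dependence on $c$.** Let $J=\operatorname{diag}(1,c^{-1})$ and $Q=\operatorname{diag}(0,1)$. Then
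$$\mathcal H_c-z=J^{-1}\bigl(L+c^{-2}(V-z)Q\bigr)J^{-1},$$
and $J^{-1}$ maps $\operatorname{dom}H_{c,U'}$ onto the domain in (3.1) for $U'$. A Neumann series gives, uniformly in $U'$,
$$(H_{c,U'}-z)^{-1}=J\bigl(W_{U'}+O(c^{-2})\bigr)J.$$
Together with (3.2), this proves both upper bounds.

The lower-left block of the difference is $c^{-1}D(S_{U'}-z)^{-1}+O(c^{-3})$. The operator $D(S_{U'}-z)^{-1}$ is nonzero and continuous in $U'$, so this block has norm at least $1/(Cc)$. The upper-left block has norm at least $C^{-1}\|U'-U\|-Cc^{-2}$. These two bounds together give the lower bound. ∎

## 4. Proof of Theorem B

The functional $f\mapsto b_0((S-i)^{-1}f)$ is continuous and nonzero. So we can choose $f\in C_c^\infty(\mathbb C\setminus\{0\})$ such that $u=(S-i)^{-1}f$ has $b_0(u)\ne0$. Say $f=0$ for $r<R$.

Put $(u_n,v_n)=(H_n-i)^{-1}(f,0)$. Then $u_n\rightharpoonup u$, and
$$\|u_n\|^2+\|v_n\|^2=\operatorname{Im}\langle f,u_n\rangle\to\operatorname{Im}\langle f,u\rangle=\|u\|^2.$$
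Hence $u_n\to u$ and $v_n\to0$ in $L^2$.

On $r_n<r<R$ the Dirac equation holds in distributions. It gives
$$v_n=\frac{Du_n}{c_n+i/c_n},\qquad \Pi^2u_n=-\kappa_n^2u_n,\qquad\kappa_n^2=c_n^{-2}-i,$$
where we take $\kappa_n\to\kappa=e^{-i\pi/4}$. On this annulus the $e^{i\vartheta}$-coefficient of $u_n$ is therefore
$$p_nK_{1-\nu}(\kappa_nr)+q_nI_{1-\nu}(\kappa_nr).$$
The corresponding coefficient of $u$ on $(0,R)$ has the same form with constants $p,q,\kappa$, and $p\ne0$ because $b_0(u)\neq0$. Convergence in $L^2(R/2,R)$ gives $p_n\to p$ and $q_n\to q$.

Now $D(y(r)e^{i\vartheta})=\bigl(y'-(1-\nu)y/r\bigr)e^{2i\vartheta}$. By the Bessel recurrences, the $e^{2i\vartheta}$-coefficient of $v_n$ is
$$\frac{\kappa_n}{c_n+i/c_n}\bigl(-p_nK_{2-\nu}(\kappa_nr)+q_nI_{2-\nu}(\kappa_nr)\bigr).$$
For some fixed $R'>0$ and all large $n$, its modulus is at least $r^{\nu-2}/(Cc_n)$ on $(r_n,R')$. Thus
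$$c_n^{-2}\int_{r_n}^{R'}r^{2\nu-3}\,dr\le C\|v_n\|^2\to0.$$
This forces $r_n>0$ for large $n$, and $c_nr_n^{1-\nu}\to\infty$. ∎

## 5. Shrinking clusters

Fix a cluster. We drop the index $n$, and all limits are taken along $(c,\varepsilon)=(c_n,\varepsilon_n)$. No relation between $c$ and $\varepsilon$ is assumed unless stated. We write $\rho=\rho_\varepsilon$ and $D=D_\varepsilon$. The value $\varepsilon=0$ refers to the single solenoid, with $\rho_0=|w|^\nu$.

Let $B=\{|w|<4\}$ and $R=1+2\max|x_j|$. Choose real cut-offs:

- $\chi\in C_c^\infty(\{|w|<2\})$, equal to $1$ for $|w|\le1$;
- $\tilde\chi\in C_c^\infty(B)$, equal to $1$ for $|w|\le3$.

We have $\rho_\varepsilon\to\rho_0$ uniformly on $B$, and smoothly away from $0$. For $1\le s<2/\nu$, Hölder's inequality with exponents $\nu/\nu_j$ shows that $\rho_\varepsilon^{-1}$ is bounded in $L^s(B)$. By Vitali's theorem, $\rho_\varepsilon^{-1}\to\rho_0^{-1}$ in each of these spaces.

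Let $\mathcal Cf=(\pi w)^{-1}*(1_Bf)$ be the Cauchy transform. By Young's inequality it maps $L^p(B)$ boundedly to $L^q(B)$ when $1/p-1/q<1/2$. Hölder's inequality then gives
$$\|(\rho_\varepsilon^{-1}-\rho_0^{-1})\mathcal C\|_{L^p(B)\to L^2(B)}\to0\qquad\text{for }\ \frac2{2-\nu}<p\le2,\tag{5.1}$$
and $\rho_0^{-1}\mathcal C$ is bounded between these spaces. We also have
$$\frac{\chi\rho_\varepsilon}{\overline{w-\varepsilon x_j}}\to\frac{\chi\rho_0}{\bar w}\quad\text{in }L^2.\tag{5.2}$$
Indeed, the norm over $|w|<R\varepsilon$ is $O(\varepsilon^\nu)$ by scaling, and elsewhere the function is dominated by $C|\chi||w|^{\nu-1}$.

### 5.1 The reference operator

Let $L_\varepsilon=\begin{pmatrix}1&D_\varepsilon^\dagger\\D_\varepsilon&-1\end{pmatrix}$ on $\mathcal D_+\oplus\ker\Gamma_1$. By (2.2), the restriction of $D^\dagger$ to $\ker\Gamma_1$ is the adjoint of $D|_{\mathcal D_+}$. Hence $L_\varepsilon$ is self-adjoint and $L_\varepsilon^2\ge1$.

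**Lemma 2.** $L_\varepsilon^{-1}\to L_0^{-1}$ in norm.

*Proof.* Put $\mathbb D_\varepsilon(u,v)=(D_\varepsilon^\dagger v,D_\varepsilon u)$. On $L^2(B)$ define
$$k_\varepsilon=\tfrac12\rho_\varepsilon^{-1}\mathcal C\rho_\varepsilon,\qquad\mathbb K_\varepsilon(f,g)=(k_\varepsilon g,k_\varepsilon^*f).$$
By (5.1), $\mathbb K_\varepsilon\to\mathbb K_0$ in norm. Explicitly, $k_\varepsilon^*f=-\frac12\rho_\varepsilon\,\bigl[(\pi\bar w)^{-1}*(1_B\rho_\varepsilon^{-1}f)\bigr]$.

Consequently $\mathbb D_\varepsilon\mathbb K_\varepsilon=1$ on $B\cap\Omega$. By (2.3), $\tilde\chi\mathbb K_\varepsilon$ maps into $\operatorname{dom}L_\varepsilon$, since no delta terms occur. Again by (2.3), $\mathbb K_0\mathbb D_0(\chi\psi)=\chi\psi$ for $\psi\in\operatorname{dom}L_0$.

Define $\iota_\varepsilon:\operatorname{dom}L_0\to\operatorname{dom}L_\varepsilon$ by
$$\iota_\varepsilon\psi=(1-\chi)\psi+\tilde\chi\,\mathbb K_\varepsilon\mathbb D_0(\chi\psi).$$
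Then
$$\begin{aligned}\iota_\varepsilon\psi-\psi&=\tilde\chi(\mathbb K_\varepsilon-\mathbb K_0)\mathbb D_0(\chi\psi),\\ \mathbb D_\varepsilon\iota_\varepsilon\psi-\mathbb D_0\psi&=(\mathbb D_\varepsilon-\mathbb D_0)(1-\chi)\psi+[\mathbb D_0,\tilde\chi](\mathbb K_\varepsilon-\mathbb K_0)\mathbb D_0(\chi\psi).\end{aligned}$$
The commutator is bounded. The difference $\mathbb D_\varepsilon-\mathbb D_0$ is multiplication by a matrix that tends to $0$ uniformly on $|w|\ge1$. So both right-hand sides have norm $o(1)\|L_0\psi\|$, uniformly in $\psi$.

In operator norm this says $L_\varepsilon\iota_\varepsilon L_0^{-1}=1+o(1)$ and $\iota_\varepsilon L_0^{-1}=L_0^{-1}+o(1)$. Apply $L_\varepsilon^{-1}$ to the first identity and use $\|L_\varepsilon^{-1}\|\le1$. ∎

It follows that $W:=(L_\varepsilon+c^{-2}Q)^{-1}\to L_0^{-1}$. Let $R^0$ be the resolvent at $-1$ of the Dirac operator with boundary condition $\Gamma_1v=0$. Then
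$$R^0=JWJ\to(S_*+1)^{-1}\oplus0,\qquad S_*=D_0^*D_0.\tag{5.3}$$
The domain of $S_*$ contains $\chi r^{1-\nu}e^{i\vartheta}$, so $S_*$ is $s$-wave by (2.5).

### 5.2 A Kreĭn formula

Put $\mu=1-c^{-2}$, and give $\mathcal D_+$ the inner product and norm
$$[\phi,u]=\langle\phi,u\rangle+\mu^{-1}\langle D\phi,Du\rangle,\qquad\|u\|_*=[u,u]^{1/2}.$$
For $\psi=(u,v)\in\mathcal D_+\oplus\mathcal D_-$ we write
$$F=(f,g)=(\mathcal H_c+1)\psi,\qquad\xi=\Gamma_0u,\qquad\eta=-c\Gamma_1v.$$
By (2.2), the equations defining $F$ and $\eta$ are equivalent to $c\mu v=Du-g/c$ together with
$$[\phi,u]=\langle\phi,f\rangle+(c\mu)^{-1}\langle D\phi,g\rangle+\langle\Gamma_0\phi,\eta\rangle\qquad\text{for all }\phi\in\mathcal D_+.\tag{5.4}$$

Define $G\eta\in\mathcal D_+$ by $[\phi,G\eta]=\langle\Gamma_0\phi,\eta\rangle$, and set
$$\mathbb G\eta=\bigl(G\eta,(c\mu)^{-1}DG\eta\bigr),\qquad M=\Gamma_0G.$$
Thus $M_{jk}=[Ge_j,Ge_k]$. By (5.4) and the Riesz representation theorem, each pair $(F,\eta)$ determines exactly one $\psi$, and
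$$\psi=R^0F+\mathbb G\eta,\qquad\xi=\mathbb G^*F+M\eta,\qquad\|u-G\eta\|_*\le C\|F\|.\tag{5.5}$$
The formula for $\xi$ is (5.4) with $\phi\in\operatorname{ran}G$.

For a Hermitian matrix $Y$, the subspace $\{(\zeta-MY\zeta,Y\zeta):\zeta\in\mathbb C^N\}$ is Lagrangian. Let $H^Y$ be the corresponding Dirac operator. By (5.5), the choice $\eta=-Y\mathbb G^*F$ satisfies its boundary condition. So $H^Y+1$ is onto, hence invertible, and
$$(H^Y+1)^{-1}=R^0-\mathbb GY\mathbb G^*.\tag{5.6}$$
If $Y=(Z+M)^{-1}$ with $Z$ real and diagonal, the boundary condition reads $\Gamma_0u=Zc\Gamma_1v$. It is then local.

### 5.3 Asymptotics

Define the moments $m_0(\eta)=\sum_j\eta_j$ and $m_1(\eta)=\sum_j\bar x_j\eta_j$.

**Lemma 3.** Consider a sequence $\psi=(u,v)$ as in §5.2. Suppose $u\to u_\infty$ and $f\to f_\infty$ in $L^2$, and $g$ is bounded in $L^2$. Then $u_\infty\in\operatorname{dom}\dot S^*$, $(\dot S^*+1)u_\infty=f_\infty$, and
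$$m_0(\eta)\to-4\pi\nu\,a_1(u_\infty),\qquad\varepsilon m_1(\eta)\to4\pi(1-\nu)\,b_0(u_\infty),\qquad\sum_j\nu_j\xi_j\to\nu\,a_0(u_\infty).$$

*Proof.* If $\phi\in\mathcal D_+$ and $D\phi\in\mathcal D_-$, then (2.2) and (5.4) give
$$\langle\Gamma_0\phi,\eta\rangle+\mu^{-1}\langle\Gamma_1D\phi,\xi\rangle=\langle\phi+\mu^{-1}D^\dagger D\phi,u\rangle-\langle\phi,f\rangle-(c\mu)^{-1}\langle D\phi,g\rangle.$$
Taking $\phi\in C_c^\infty(\mathbb C\setminus\{0\})$ proves the first two claims.

Next use the following test functions, whose boundary values come from Lemma 1.

| $\phi$ | $(\Gamma_0\phi)_j$ | $(\Gamma_1D\phi)_j$ | $L^2$-limit $\phi_\infty$ |
|---|---|---|---|
| $\chi/\rho$ | $1$ | $0$ | $\chi r^{-\nu}$ |
| $\chi w/\rho$ | $\varepsilon x_j$ | $0$ | $\chi r^{1-\nu}e^{i\vartheta}$ |
| $\chi\rho$ | $0$ | $4\pi\nu_j$ | $\chi r^\nu$ |

In each case $\|D\phi\|$ is bounded; for the third function this uses (5.2). Also $D^\dagger D\phi$ is supported in $1\le|w|\le2$ and converges uniformly. The right-hand side therefore tends to $\langle\dot S^*\phi_\infty,u_\infty\rangle-\langle\phi_\infty,\dot S^*u_\infty\rangle$. Now apply (2.5). ∎

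Let $\Phi_0$ be the multiple of $K_\nu(r)$ with $-4\pi\nu a_1(\Phi_0)=1$. Let $\Phi_1$ be the multiple of $K_{1-\nu}(r)e^{i\vartheta}$ with $4\pi(1-\nu)b_0(\Phi_1)=1$.

**Lemma 4.** Fix $\eta\in\mathbb C^N$. The following limits hold, with functions converging in $L^2$.

1. $\mathbb G\eta\to(m_0(\eta)\Phi_0,0)$. All entries of $M$ converge to one number $M_*>0$.
2. If $m_0(\eta)=0$, then $\varepsilon^{-1}G\eta\to m_1(\eta)\Phi_1$ and
$$\varepsilon^{-2\nu}\langle\eta,M\eta\rangle\to\mathcal E(\eta):=\frac1{4\pi^2}\int_{\mathbb C}\prod_k|w-x_k|^{2\nu_k}\,\Bigl|\sum_j\frac{\eta_j}{\overline{w-x_j}}\Bigr|^2d^2w.$$
The form $\mathcal E$ is finite and positive definite on $\ker m_0$.
3. If $m_0(\eta)=m_1(\eta)=0$, then $\varepsilon^{-2\nu}G\eta\to0$.

*Proof.* Let $\sigma=0,1,2\nu$ in the three cases respectively, and put
$$y_\varepsilon(w)=-\frac1{2\pi}\sum_j\frac{\eta_j}{\overline{w-\varepsilon x_j}}.$$
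Expansion in powers of $\varepsilon/\bar w$ gives $|\varepsilon^{-\sigma}y_\varepsilon|\le C|w|^{-1-\sigma}$ for $|w|\ge R\varepsilon$. It also gives $\varepsilon^{-\sigma}y_\varepsilon\to y$ locally uniformly away from $0$, where in the three cases
$$y=-\frac{m_0(\eta)}{2\pi\bar w},\qquad y=-\frac{m_1(\eta)}{2\pi\bar w^2},\qquad y=0.$$

Since $\sigma<1+\nu$, we can choose $p\in(\frac2{2-\nu},2)$ with $2\nu-1-\sigma+2/p>0$. Then
$$\varepsilon^{-\sigma}\rho_\varepsilon^2y_\varepsilon\to\rho_0^2y\quad\text{in }L^p(B).\tag{5.7}$$
Indeed, the norm over $|w|<R\varepsilon$ is $O(\varepsilon^{2\nu-1-\sigma+2/p})$ by scaling. Elsewhere the function is dominated by $C|w|^{2\nu-1-\sigma}\in L^p(B)$.

Set
$$\tilde u=\tfrac\mu2\chi\rho^{-1}\mathcal C(\rho^2y_\varepsilon),\qquad\tilde v=\chi\rho y_\varepsilon.$$
Then $\Gamma_1\tilde v=-\eta$, and
$$\tilde F:=(\tilde u+D^\dagger\tilde v,\ D\tilde u-\mu\tilde v)=\bigl(\tilde u-2(\partial\chi)\rho y_\varepsilon,\ \ \mu(\bar\partial\chi)\rho^{-1}\mathcal C(\rho^2y_\varepsilon)\bigr).$$
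The pair $(G\eta,\mu^{-1}DG\eta)$ solves the corresponding homogeneous system and has the same value of $\Gamma_1$. Hence
$$(G\eta,\ \mu^{-1}DG\eta)=(\tilde u,\tilde v)-W\tilde F.\tag{5.8}$$

By (5.1), (5.7) and Lemma 2, both $\varepsilon^{-\sigma}\tilde u$ and $\varepsilon^{-\sigma}W\tilde F$ converge in $L^2$, to limits that depend linearly on $y$. So $\varepsilon^{-\sigma}G\eta$ converges, and the limit is zero in case 3. In cases 1 and 2, apply Lemma 3 to $\varepsilon^{-\sigma}\mathbb G\eta$. It shows that the limit lies in $\ker(\dot S^*+1)$ and identifies it as $m_0(\eta)\Phi_0$ and $m_1(\eta)\Phi_1$ respectively.

In case 1, (5.2) and (5.8) also give $DG\eta\to m_0(\eta)v_*$ for a fixed $v_*\in L^2$. So the lower component of $\mathbb G\eta$ tends to $0$, and $M_{jk}\to\|\Phi_0\|^2+\|v_*\|^2=:M_*$.

In case 2, (5.8) gives $\|G\eta\|_*=\mu^{1/2}\|\tilde v\|+O(\varepsilon)$. By scaling, $\varepsilon^{-2\nu}\|\tilde v\|^2\to\mathcal E(\eta)$. This integral is finite because its integrand is $O(|w-x_j|^{2\nu_j-2})$ near $x_j$ and $O(|w|^{2\nu-4})$ at infinity. It is positive for $\eta\neq0$. Since $\varepsilon=o(\varepsilon^\nu)$, the claim follows. ∎

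If $m_0(\eta)=0$, Lemma 4 shows that the lower component of $\mathbb G\eta$ has norm $O(\varepsilon^\nu/c)$. Therefore
$$\varepsilon^{-1}\mathbb G\eta\to(m_1(\eta)\Phi_1,0)\qquad\text{if }m_0(\eta)=0\text{ and }c\varepsilon^{1-\nu}\to\infty,\tag{5.9}$$
$$\varepsilon^{-2\nu}\mathbb G\eta\to0\qquad\text{if }m_0(\eta)=m_1(\eta)=0\text{ and }c\varepsilon^{\nu}\to\infty.\tag{5.10}$$

## 6. Proof of Theorem C

A dilation by a fixed factor $\ell$ carries $S$ to $\ell^2S'$, where $S'$ is another extension of $\dot S$. It carries a cluster operator with parameters $(c,\varepsilon)$ to $\ell^2$ times a cluster operator with parameters $(c/\ell,\ell\varepsilon)$. All conditions in the theorem are preserved. Since $S$ is bounded below, we may therefore assume $-1\notin\operatorname{spec}S$.

The difference $(S_*+1)^{-1}-(S+1)^{-1}$ is self-adjoint, and its range lies in $\ker(\dot S^*+1)$. Hence there is a Hermitian $2\times2$ matrix $T$ with
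$$(S+1)^{-1}=(S_*+1)^{-1}-\sum_{a,b=0}^1T_{ab}|\Phi_a\rangle\langle\Phi_b|.\tag{6.1}$$

### 6.1 Part (a)

**Sufficiency.** If $S$ is $s$-wave, then $b_0$ vanishes on the range of the resolvent difference, so only $T_{00}$ can be nonzero. Take $Y=T_{00}|e_1\rangle\langle e_1|$. Then (5.3), (5.6) and Lemma 4 give $H^Y\to S$.

For general $S$, assume $N\ge2$ and $c\varepsilon^{1-\nu}\to\infty$. Put
$$\eta^0=e_1,\qquad\eta^1=\frac{e_1-e_2}{\varepsilon\,\overline{(x_1-x_2)}},\qquad Y=\sum_{a,b}T_{ab}|\eta^a\rangle\langle\eta^b|.$$
By Lemma 4 and (5.9), $\mathbb G\eta^a\to(\Phi_a,0)$. Then (5.3), (5.6) and (6.1) give $H^Y\to S$.

**Necessity.** Suppose the cluster attains an extension that is not $s$-wave. Put $r_n=\varepsilon\max|x_j|$. Define
$$\phi_n=\sum_j\nu_j\operatorname{Arg}(1-\varepsilon x_j/w)\quad\text{for }|w|>r_n,$$
and $\phi_n=0$ elsewhere. On $|w|>r_n$ the function $e^{i\phi_n}\rho_\varepsilon/\rho_0=\prod_j(1-\varepsilon x_j/w)^{\nu_j}$ is holomorphic. Hence $e^{-i\phi_n}D_\varepsilon e^{i\phi_n}=D_0$ there, and likewise for $D^\dagger$.

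The unitaries $e^{i\phi_n}$ converge strongly to $1$. So Theorem B applies to the conjugated operators and gives $c\varepsilon^{1-\nu}\to\infty$.

If $N=1$, conjugate instead by the translation that moves the solenoid to $0$. These translations also converge strongly to $1$. Theorem B with $r_n=0$ then gives a contradiction. ∎

### 6.2 Part (b)

Choose $\varphi$ so that the matrix in (6.1) is real in the basis $\Psi_0=\Phi_0$, $\Psi_1=e^{-i\varphi}\Phi_1$. Call this real symmetric matrix $T$ again.

Label the solenoids $0,+,-$, with $x_0=0$ and $x_\pm=\pm e^{i\varphi}$. The map $u(w)\mapsto\overline{u(e^{2i\varphi}\bar w)}$ is antiunitary for $[\cdot,\cdot]$ and conjugates $\Gamma_0u$. The map $u(w)\mapsto u(-w)$ is unitary and exchanges $+$ and $-$. So $M$ is real, symmetric, and invariant under this exchange. Put
$$p=M_{+-},\qquad q=M_{0+}=M_{0-},\qquad d_1=e_+-e_-,\qquad d_2=e_++e_--2e_0.$$
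Then $p,q\to M_*$. The moments are $m_0(d_1)=m_0(d_2)=m_1(d_2)=0$ and $m_1(d_1)=2e^{-i\varphi}$.

**Step 1: $\varepsilon^{-2\nu}(q-p)$ has a strictly positive limit.** The symmetry of $M$ gives
$$(Md_2)_\pm=\tfrac12\langle d_1,Md_1\rangle-2(q-p),\qquad(Md_2)_0=(Md_2)_+-\tfrac12\langle d_2,Md_2\rangle.$$
Summing with the weights $\nu_0$ and $\nu_\pm=\nu_1$ yields
$$4(q-p)=\langle d_1,Md_1\rangle-\frac{\nu_0}\nu\langle d_2,Md_2\rangle-\frac2\nu\sum_j\nu_j(Md_2)_j.$$
By Lemma 4(3), the upper component of $\varepsilon^{-2\nu}\mathbb Gd_2$ tends to $0$. Lemma 3 then shows that the last sum is $o(\varepsilon^{2\nu})$. By Lemma 4(2),
$$4\varepsilon^{-2\nu}(q-p)\to\mathcal E(d_1)-\frac{\nu_0}\nu\,\mathcal E(d_2).$$

A rotation and the substitution $s=w^2$ give
$$\mathcal E(d_k)=\frac1{2\pi^2}\int_{\mathbb C}|s|^{\nu_0-k}|s-1|^{2\nu_1-2}\,d^2s,\qquad k=1,2.$$
The Riesz composition formula [St, Ch. V, §1] states that, for $a,b>0$ with $a+b<1$,
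$$\int_{\mathbb C}|s|^{2a-2}|s-1|^{2b-2}\,d^2s=\pi\,\frac{\Gamma(a)\Gamma(b)\Gamma(1-a-b)}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}.$$
Apply it with $b=\nu_1$, and with $a=(\nu_0+1)/2$ for $k=1$ and $a=\nu_0/2$ for $k=2$. This gives
$$\frac{\nu_0\,\mathcal E(d_2)}{\nu\,\mathcal E(d_1)}=\frac{\Xi(\nu_0/2)}{\Xi(\nu/2)},\qquad\Xi(x)=\frac{\Gamma(1+x)\Gamma(\frac12-x)}{\Gamma(1-x)\Gamma(\frac12+x)}.$$
The digamma function $\psi_0=\Gamma'/\Gamma$ is strictly increasing on $(0,\infty)$. So for $0<x<\frac12$,
$$(\log\Xi)'(x)=\bigl[\psi_0(1+x)-\psi_0(\tfrac12+x)\bigr]+\bigl[\psi_0(1-x)-\psi_0(\tfrac12-x)\bigr]>0.$$
Since $\nu_0<\nu$, the ratio is less than $1$. This proves Step 1.

**Step 2: a suitable basis.** Let $t=(q/\sqrt p)\,e_0+\sqrt p\,(e_++e_-)$. Then $M-|t\rangle\langle t|$ is real and diagonal. Put $\lambda=q/(2(q-p))$, so that $\lambda\asymp\varepsilon^{-2\nu}$ by Step 1. Consider the basis
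$$\eta^0=e_0+\lambda d_2,\qquad\eta^1=\frac{d_1}{2\varepsilon},\qquad\eta^2=e_0.$$
The vectors $\eta^0$ and $\eta^1$ are orthogonal to $t$. By hypothesis, both (5.9) and (5.10) apply. Together with Lemma 4(1) they give
$$\mathbb G\eta^0\to(\Psi_0,0),\qquad\mathbb G\eta^1\to(\Psi_1,0),\qquad\mathbb G\eta^2\to(\Psi_0,0).\tag{6.2}$$

**Step 3: the boundary condition.** Let $X=(X_{ab})_{a,b=0}^1$ be real, symmetric and invertible. Define a real diagonal matrix $\Delta$ by
$$\Delta_\pm=2\varepsilon^2X_{11}\pm\frac{\varepsilon X_{01}}\lambda,\qquad\Delta_0=\frac{X_{00}-4\lambda^2\varepsilon^2X_{11}}{(1-2\lambda)^2}.$$
Put $Z=\Delta+|t\rangle\langle t|-M$, which is also real and diagonal. Direct substitution gives
$$\begin{aligned}\langle\eta^a,(Z+M)\eta^b\rangle&=X_{ab}\qquad(a,b\in\{0,1\}),\\ \langle\eta^2,(Z+M)\eta^1\rangle&=0,\\ \langle\eta^2,(Z+M)\eta^0\rangle&=(1-2\lambda)\Delta_0=O(\varepsilon^{2\nu}+\varepsilon^{2-2\nu}),\\ \langle\eta^2,(Z+M)\eta^2\rangle&=\Delta_0+q^2/p\to M_*.\end{aligned}$$

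Let $E$ be the matrix with columns $\eta^0,\eta^1,\eta^2$. We have shown that $E^*(Z+M)E\to X\oplus M_*$. So $Y=(Z+M)^{-1}$ exists for large $n$, and it defines a local boundary condition. By (6.2),
$$\mathbb GY\mathbb G^*=(\mathbb GE)\bigl(E^*(Z+M)E\bigr)^{-1}(\mathbb GE)^*\to\Bigl(\sum_{a,b}(X^{-1})_{ab}|\Psi_a\rangle\langle\Psi_b|+M_*^{-1}|\Psi_0\rangle\langle\Psi_0|\Bigr)\oplus0.$$

If $T-\operatorname{diag}(M_*^{-1},0)$ is invertible, take $X$ to be its inverse. Then (5.3), (5.6) and (6.1) give $H^Y\to S$.

Otherwise, apply the construction to $T+\delta I$ for small $\delta>0$. The distance from $(S+1)^{-1}\oplus0$ to the set of resolvents of local extensions then has $\limsup$ at most $C\delta$. As $\delta$ is arbitrary, this distance tends to $0$, so $S$ is attained locally. ∎

### 6.3 Part (c)

Let $H_n\to S$ with local boundary conditions, where $S$ is generic. Part (a) gives $N\ge2$ and $c\varepsilon^{1-\nu}\to\infty$. It remains to show that $N\neq2$ and that $c\varepsilon^\nu\to\infty$.

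Choose a two-dimensional space $\mathcal F\subset L^2$ on which $f\mapsto(a_0,b_0)\bigl((S+1)^{-1}f\bigr)$ is a bijection onto $\mathbb C^2$. Take any unit vectors $f_n\in\mathcal F$, and pass to a convergent subsequence. Then
$$(u,v):=(H_n+1)^{-1}(f_n,0)\to(u_\infty,0),\qquad\bigl(a_0(u_\infty),b_0(u_\infty)\bigr)\ne(0,0),\tag{6.3}$$
and Lemma 3 applies.

**Two estimates.** Write $\eta=m_0(\eta)e_1+\eta'$, so that $m_0(\eta')=0$. By Lemma 3, $m_0(\eta)$ is bounded. By Lemma 4(2) and finite dimensionality, $\|G\eta'\|_*\asymp\varepsilon^\nu|\eta'|$ uniformly in $\eta'$. With (5.5) and Lemma 4(1), this gives
$$1+\|u\|_*\asymp1+\varepsilon^\nu|\eta|.$$
Since $Du=c\mu v$ and $v\to0$, we have $\|u\|_*=o(c)$. Also $\xi_j-\xi_k=[G(e_j-e_k),u]$, and $\|G(e_j-e_k)\|_*=O(\varepsilon^\nu)$. Therefore
$$\varepsilon^\nu|\eta|=o(c),\qquad|\xi_j-\xi_k|\le C\bigl(\varepsilon^\nu+\varepsilon^{2\nu}|\eta|\bigr).\tag{6.4}$$

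By locality, each pair $(\xi_j,\eta_j)$ lies on a complex line that depends only on $j$ and $n$. Since $\dim\mathcal F=2$, we can choose unit vectors $\hat f_n\in\mathcal F$ whose solutions satisfy
$$\hat\xi_1=\hat\eta_1=0.$$
Let $\hat u_\infty$ be the corresponding limit in (6.3).

**The case $N=2$ is impossible.** In this case $\hat\eta_2=m_0(\hat\eta)$ is bounded. Lemma 3 gives $b_0(\hat u_\infty)=0$. By (6.4), $\hat\xi\to0$, so Lemma 3 also gives $a_0(\hat u_\infty)=0$. This contradicts (6.3).

**The quantity $c\varepsilon^\nu$ tends to infinity.** Suppose it is bounded along a subsequence, and carry out the constructions above within that subsequence. By (6.4) and Lemma 3, every sequence as in (6.3) then satisfies
$$\varepsilon^{2\nu}|\eta|\to0,\qquad\xi_j\to a_0(u_\infty)\quad\text{for all }j.$$
In particular $a_0(\hat u_\infty)=0$, and so $b_0(\hat u_\infty)\ne0$. Lemma 3 gives $|\hat\eta|\ge1/(C\varepsilon)$. Then (6.4) and $\hat\xi_1=0$ give
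$$|\hat\xi|\le C\varepsilon^{2\nu}|\hat\eta|.$$

Now take a fixed unit vector $f\in\mathcal F$ with $a_0(u_\infty)\ne0$, and let $(\xi,\eta)$ be the boundary data of its solution. Locality gives $\xi_j\hat\eta_j=\eta_j\hat\xi_j$ for every $j$. The numbers $\xi_j$ stay away from $0$, so
$$|\hat\eta|\le C|\eta|\,|\hat\xi|\le C\varepsilon^{2\nu}|\eta|\,|\hat\eta|=o(|\hat\eta|).$$
This is impossible, because $\hat\eta\ne0$. ∎
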